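\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newcommand{\bk}{\backslash}
\newcommand{\lm}{\lambda}

\newtheorem{lemma}{Lemma}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\title{Linear Formulas for Subtree Counts, and Three Problems of Martin, Morin, and Wagner on the Chromatic Symmetric Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Martin, Morin, and Wagner proved in 2008 that the subtree polynomial of a tree $T$ is a linear function of its chromatic symmetric function $X_T$. We settle three problems that they left open.

First, we prove a converse to their theorem. For $n \geq 3k+1$, a weighted count of the subtrees with at most $k$ edges is a linear function of $X_T$ on $n$-vertex trees if and only if the weight of a subtree depends only on its numbers of edges and leaves. Hence the number of copies of a fixed tree $U$ is linear in $X_T$ exactly when $U$ is a path, a star, or the five-vertex fork, as their computations suggested. For almost every $U$ with $k$ edges, even a polynomial formula must have degree $\Omega(\sqrt{k})$.

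Second, we prove their positivity and integrality conjectures for the symmetric function $\Psi_n$ that extracts the connector polynomial from $X_T$. Both follow from a combinatorial interpretation of the $h$-basis coefficients of $\Psi_n$.
\end{abstract}

\section{Introduction}

Stanley's chromatic symmetric function $X_G$ \cite{stanley} enumerates the proper colorings of a graph $G$ by the sizes of their color classes. It is not a complete invariant of graphs, but no two nonisomorphic trees are known to share it. There is no such pair on at most $29$ vertices \cite{heil}, and none among spiders \cite{mmw} or caterpillars \cite{loebl}. Much of what is known about general trees comes from showing that particular statistics of $T$ can be computed from $X_T$ \cite{amwz, star, liutang, mmw}.

A basic result of this kind is due to Martin, Morin, and Wagner \cite{mmw}. It concerns the subtree polynomial \cite{chaudhary, eisenstat}, which counts subtrees by edges and leaves, and an equivalent invariant called the connector polynomial. They proved that each is the scalar product of $X_T$ with a symmetric function that depends only on $|V(T)|$.

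At the end of Section 2 of \cite{mmw} they raised three problems. Two are conjectures on the signs and denominators of the $h$-basis coefficients of the function $\Psi_n$ that gives the connector polynomial; they checked these for $n \leq 20$ and noted that no combinatorial interpretation of the coefficients was known. The third asks for which trees $U$ the number of copies of $U$ in $T$ is a scalar product $\langle \zeta_U, X_T \rangle$. If this held for every $U$, then $X_T$ would distinguish trees, by a theorem of Harary and Palmer \cite{harary}. From computations with $|V(U)| \leq 8$, they suggested that it holds only for paths, stars, and one further tree on five vertices.

Later work has enlarged the list of invariants that are linear in $X_T$. Aliste-Prieto, Martin, Wagner, and Zamora \cite{amwz} added the generalized degree polynomial, and showed that its restriction to subtrees is equivalent to the subtree polynomial. The closest negative result is due to Orellana and Tom \cite[Theorem 4.15]{tom}. They showed that for $n \geq 8$, exactly three $n$-vertex trees have a chromatic symmetric function outside the span of those of the other $n$-vertex trees. This treats the case $|V(U)| = |V(T)|$, while the problem in \cite{mmw} concerns $|V(U)| < |V(T)|$.

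In this paper we solve all three problems. Section 2 collects the definitions and the results that we cite. In Section 3 we study the operation of sliding a branch across an edge. Vertex-weighted deletion-contraction describes its effect on $X_T$, and we show that it connects all trees with given numbers of edges and leaves.

In Section 4 we determine every linear combination of counts of subtrees with at most $k$ edges that is linear in $X_T$ on $n$-vertex trees, for $n \geq 3k+1$. These are exactly the combinations of coefficients of the subtree polynomial, and the answer to the third problem is a special case. In Section 5 we show that allowing polynomials of low degree in $X_T$ recovers only a vanishing proportion of the subtree counts.

In Section 6 we prove the two conjectures, by showing that the coefficients of $\Psi_n$ count certain marked permutations up to an explicit sign and factor. Section 7 lists some questions that remain. None of our results decides whether $X_T$ distinguishes trees.

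\section{Background}

\subsection{Symmetric Functions and Trees}

We follow \cite{stanleybook} for symmetric functions. A partition $\lm = (\lm_1, \dots, \lm_l)$ of $n$ is written $\lm \vdash n$, its length is $l(\lm)$, and $r_i(\lm)$ is the number of its parts equal to $i$. We set
$$
r_{\lm} = \prod_{i \geq 1} r_i(\lm)! \qquad \text{and} \qquad z_{\lm} = r_{\lm} \prod_{j=1}^{l(\lm)} \lm_j.
$$
Let $\Lambda^n$ be the real vector space of symmetric functions that are homogeneous of degree $n$. The power sums $p_{\lm}$ and the complete homogeneous functions $h_{\lm}$ with $\lm \vdash n$ are two bases of $\Lambda^n$. The $h_i$ are algebraically independent, and
\begin{equation}\label{eq:exp}
1 + h_1 + h_2 + \dots = \exp\Big(\sum_{m \geq 1} \frac{p_m}{m}\Big).
\end{equation}
In the usual scalar product the $p_{\lm}$ are orthogonal and $\langle p_{\lm}, p_{\lm} \rangle = z_{\lm}$.

A \emph{subtree} of a tree is a connected subgraph, and a \emph{leaf} is a vertex of degree one. A \emph{spider} is a tree with exactly one vertex of degree at least three, and its \emph{legs} are the paths from that vertex to the leaves. The \emph{fork} is the spider whose legs have $2$, $1$, and $1$ edges. To \emph{attach a tail of length $m$} at a vertex $v$ is to add a path with $m$ edges that starts at $v$ and otherwise consists of new vertices.

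For rooted trees $A$ and $B$, we write $A \vee B$ for the rooted tree obtained from their disjoint union by identifying the roots. We write $J(A,B)$ for the tree obtained instead by adding an edge between the roots. The trees $K_1$ and $K_2$ with one and two vertices are regarded as rooted.

\subsection{Vertex Weights and Deletion-Contraction}

Given a graph $G$ and positive integer weights $w(v)$ on its vertices, Crew and Spirkl \cite{delcon} define
$$
X_{(G,w)} = \sum_{\kappa} \prod_{v \in V(G)} x_{\kappa(v)}^{w(v)},
$$
summing over the proper colorings $\kappa$ of $G$ by positive integers. When every weight is $1$ this is $X_G$. The function is multiplicative over disjoint unions, and a single vertex of weight $m$ gives $p_m$. For every edge $e$ it satisfies \cite{delcon}
\begin{equation}\label{eq:delcon}
X_{(G,w)} = X_{(G \bk e, w)} - X_{(G/e, w/e)},
\end{equation}
where the vertex formed by contracting $e$ receives the sum of the weights of the two ends of $e$. Trees in this paper have all weights equal to $1$ unless we say otherwise.

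\subsection{The Subtree and Connector Polynomials}

For a tree $U$ with at least one edge, let $N_U(T)$ be the number of subtrees of $T$ isomorphic to $U$. A \emph{subtree statistic of order at most $k$} is a function
\begin{equation}\label{eq:stat}
F(T) = \sum_{U} c(U) N_U(T),
\end{equation}
where $U$ runs over the isomorphism types of trees with between $1$ and $k$ edges and the $c(U)$ are real numbers.

We call a function $F$ on trees \emph{$n$-linear} if there is a linear map $\varphi: \Lambda^n \rightarrow \mathbb{R}$ such that $F(T) = \varphi(X_T)$ for every tree $T$ with $n$ vertices. Equivalently, $F(T) = \langle \zeta, X_T \rangle$ on these trees for some $\zeta \in \Lambda^n$. In this language, the third problem of \cite{mmw} asks which $N_U$ are $n$-linear for all $n > |V(U)|$.

Let $s_{i,j}(T)$ be the number of subtrees of $T$ with $i \geq 1$ edges and $j$ leaves. These numbers are the coefficients of the \emph{subtree polynomial}. (The convention in \cite{mmw} is to count leaf edges, which differs only in how the one-edge subtrees are indexed.) The \emph{connector polynomial} $K_T(x,y)$ is the sum of $x^{|A|}y^{|K(A)|}$ over the nonempty sets $A \subseteq E(T)$, where $K(A)$ is the smallest set of further edges for which $A \cup K(A)$ is a subtree. For $\lm \vdash n$ of length $l$, put
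\begin{equation}\label{eq:psi}
\psi(\lm,a,b) = (-1)^{a+b} \binom{l-1}{l-n+a+b} \sum_{i=1}^{l} \binom{\lm_i - 1}{a},
\end{equation}
and define the symmetric function $\Psi_n$ and the rational numbers $\xi(\mu,a,b)$ by
\begin{equation}\label{eq:Psi}
\Psi_n(x,y) = \sum_{a \geq 1} \sum_{b \geq 0} x^a y^b \sum_{\lm \vdash n} \psi(\lm,a,b) \frac{p_{\lm}}{z_{\lm}} = \sum_{a,b} \sum_{\mu \vdash n} \xi(\mu,a,b)\, x^a y^b h_{\mu}.
\end{equation}

\begin{theorem}[\cite{mmw}, Theorem 1]\label{thm:mmw}
For all $i$, $j$, and $n$, the function $s_{i,j}$ is $n$-linear. Moreover, $K_T(x,y) = \langle \Psi_n(x,y), X_T \rangle$ for every tree $T$ with $n$ vertices.
\end{theorem}

Let $\epsilon(\mu)$ be the number of even parts of $\mu$. Conjecture 6 of \cite{mmw} asserts that $(-1)^{\epsilon(\mu)} \xi(\mu,a,b) \geq 0$, and Conjecture 7 asserts that $z_{\mu}\, \xi(\mu,a,b)$ is an integer.

\section{Sliding a Branch Across an Edge}

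Our first lemma compares two trees that have the same weighted contraction. Aliste-Prieto, Crew, Spirkl, and Zamora \cite[Section 6]{acsz} use such comparisons to prove that pairs of graphs have equal chromatic symmetric function. The special case $B = K_1$ is the deletion-near-contraction relation of \cite{marked} for trees.

\begin{lemma}\label{lem:slide}
For all rooted trees $A$, $B$, and $C$,
\begin{equation}\label{eq:slide}
X_{J(A \vee C,\, B)} - X_{J(A,\, B \vee C)} = X_{A \vee C}\, X_B - X_A\, X_{B \vee C}.
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{eq:delcon} to the edge between the roots in each tree on the left. Both contractions give $A \vee B \vee C$ with weight $2$ on the root, so these terms cancel. The two deletions give the products on the right.
\end{proof}

When each of $A$, $B$, and $C$ has at least one edge, we say that $J(A \vee C, B)$ and $J(A, B \vee C)$ differ by a \emph{slide} of $C$. The two ends of the joining edge are then non-leaves in both trees, so a slide preserves the numbers of edges and leaves. It preserves nothing else.

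\begin{lemma}\label{lem:connect}
Any two trees with the same number of edges and the same number of leaves are connected by a sequence of slides.
\end{lemma}

\begin{proof}
A tree with at most two leaves is a path, so assume that there are $j \geq 3$ leaves.

Suppose that two vertices have degree at least three. Choose such vertices $u$ and $v$ as close together as possible, so that the interior vertices of the path between them have degree two. Leave in place the branch at $u$ that contains $v$ and one other branch at $u$, and let $C$ be the union of the remaining branches, rooted at $u$. Move $C$ along the path, one edge at a time, until it is attached at $v$. At each step there is an edge outside $C$ on either side of the edge being crossed, so each step is a slide. The resulting tree has one fewer vertex of degree at least three. By repeating this we reach a spider with $j$ legs.

In a spider, suppose that a leg $Z_1$ has at least two edges, and let $Z_2$ be another leg. Slide the union of the other $j-2$ legs across the first edge of $Z_1$. This gives a spider in which $Z_1$ is shorter by one edge and $Z_2$ is longer by one edge. We can therefore reach the spider in which at most one leg has more than one edge, and this spider is determined by its numbers of edges and leaves. Slides are reversible, so the lemma follows.
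\end{proof}

\section{Subtree Statistics That Are Linear in $X_T$}

We will show that the top-order coefficients of an $n$-linear subtree statistic are unchanged by slides. To do so we need to express a single coefficient $c(U)$ through the values of the statistic on trees with exactly $n$ vertices.

Let $U$ be a tree with $k \geq 2$ edges, and let $L$ be its set of leaves. Choose non-leaf vertices $v_1$ and $v_2$, possibly equal, a partition of $L$ into nonempty sets $L_1$ and $L_2$, and integers $m_1, m_2 \geq k$. For $S \subseteq L$, form the tree $U[S]$ by deleting the leaves in $S$ from $U$ and then, for $i = 1,2$, attaching a tail of length $m_i + |S \cap L_i|$ at $v_i$. Every $U[S]$ has $k+1+m_1+m_2$ vertices.

\begin{lemma}\label{lem:extract}
If $F$ is a subtree statistic of order at most $k$, written as in \eqref{eq:stat}, then
$$
c(U) = \sum_{S \subseteq L} (-1)^{|S|} F(U[S]).
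$$
\end{lemma}

\begin{proof}
We divide the subtrees of $U[S]$ with at most $k$ edges into two classes.

A subtree that contains no vertex of $U$ lies in one of the tails. The total contribution of such subtrees of the first tail depends only on $S \cap L_1$, so it cancels in the alternating sum because $L_2 \neq \emptyset$. The same holds for the second tail because $L_1 \neq \emptyset$.

A subtree that contains a vertex of $U$ uses at most the first $k$ edges of each tail. Since $m_1, m_2 \geq k$, these are exactly the subtrees of $U[\emptyset]$ with at most $k$ edges that meet $U$ and avoid $S$. By inclusion-exclusion, only those containing all of $L$ survive in the alternating sum. A subtree that contains $L$ contains $U$, and since it has at most $k$ edges it equals $U$.
\end{proof}

Lemmas \ref{lem:slide} and \ref{lem:extract} express the change in $c(U)$ under a slide through the values of $\varphi$ on products of two chromatic symmetric functions. The hypothesis of $n$-linearity concerns only trees, so it says nothing directly about such products. The next lemma supplies the information that we need.

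For a rooted tree $P$, let $P^+$ be obtained by attaching a tail of length $k$ at the root of $P$, and let the far end of this tail be the root of $P^+$.

\begin{lemma}\label{lem:product}
Let $F$ be a subtree statistic of order at most $k$, and let $\varphi: \Lambda^n \rightarrow \mathbb{R}$ be a linear map with $F(T) = \varphi(X_T)$ for all $n$-vertex trees $T$. Let $n_1 + n_2 = n$. For $i = 1,2$, let $\delta_i$ be a linear combination, with coefficients summing to zero, of the functions $X_{P^+}$ for which $P^+$ has $n_i$ vertices. Then $\varphi(\delta_1 \delta_2) = 0$.
\end{lemma}

\begin{proof}
Let $P$ and $Q$ range over the rooted trees with $n_1 - k$ and $n_2 - k$ vertices respectively. Call a function of the pair $(P,Q)$ \emph{split} if it is the sum of a function of $P$ and a function of $Q$. Since the coefficients of each $\delta_i$ sum to zero, it suffices to prove that $\varphi(X_{P^+} X_{Q^+})$ is split.

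Let $W(P,Q) = P^+ \vee Q^+$, which has $n-1$ vertices. Lemma \ref{lem:slide} with $A = P^+$, $B = K_1$, and $C = Q^+$ gives
$$
\varphi(X_{P^+} X_{Q^+}) = \varphi\big(p_1 X_{W(P,Q)}\big) - F\big(J(W(P,Q), K_1)\big) + F\big(J(P^+, Q^+)\big),
$$
because the last two trees have $n$ vertices. In each of them $P$ and $Q$ are at distance at least $2k$, so no subtree with at most $k$ edges meets both $P$ and $Q$. The last two terms are therefore split. It remains to show that
$$
g(P,Q) = \varphi\big(p_1 X_{W(P,Q)}\big)
$$
is split, that is, that $g(P,Q) - g(P',Q)$ does not depend on $Q$.

Any rooted tree can be turned into a star centered at its root by repeatedly moving a leaf. So we may assume that $P$ and $P'$ arise from the same rooted tree $P_0$ by adding a leaf at $u$ and at $u'$ respectively. Let $A = W(P_0,Q)$, and write $A_u$ for this tree rooted at $u$. Then $A_u \vee K_2 = W(P,Q)$, and Lemma \ref{lem:slide} applied to $A_u$, $B = K_1$, and $C = K_2$ gives
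\begin{equation}\label{eq:leaf}
g(P,Q) - \varphi(X_A X_{K_2}) = F\big(J(A_u \vee K_2, K_1)\big) - F\big(J(A_u, K_2)\big).
\end{equation}
The trees on the right are $A$ with two new leaves at $u$, and $A$ with a tail of length two at $u$. Subtrees of $A$ contribute equally to both terms. Every other subtree that contributes contains one of the new vertices and has at most $k$ edges, so it does not meet $Q$. Thus the right side of \eqref{eq:leaf} does not depend on $Q$.

The same argument applies to $P'$ and $u'$, with the same term $\varphi(X_A X_{K_2})$ on the left. Subtracting the two equations shows that $g(P,Q) - g(P',Q)$ does not depend on $Q$.
\end{proof}

We can now prove the converse of the first assertion of Theorem \ref{thm:mmw}.

\begin{theorem}\label{thm:main}
Let $F = \sum_U c(U) N_U$ be a subtree statistic of order at most $k$, and let $n \geq 3k+1$. Then $F$ is $n$-linear if and only if $c(U)$ depends only on the numbers of edges and leaves of $U$.
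\end{theorem}

\begin{proof}
If $c(U)$ depends only on these two numbers, then $F$ is a linear combination of the $s_{i,j}$, and it is $n$-linear by Theorem \ref{thm:mmw}.

For the converse we use induction on $k$. There is nothing to prove when $k = 1$. Suppose that $F(T) = \varphi(X_T)$ for all $n$-vertex trees $T$, and let
$$
U = J(A \vee C, B) \qquad \text{and} \qquad U' = J(A, B \vee C)
$$
be trees with $k$ edges that differ by a slide. We claim that $c(U) = c(U')$.

Let $L_A$, $L_B$, and $L_C$ be the sets of non-root leaves of $A$, $B$, and $C$. These sets are nonempty, and their union $L$ is the set of leaves of both $U$ and $U'$. We apply Lemma \ref{lem:extract} to both trees, taking $v_1$ and $v_2$ to be the roots of $A$ and $B$, and taking
$$
L_1 = L_A \cup L_C, \qquad L_2 = L_B, \qquad m_1 = k, \qquad m_2 = n - 2k - 1 \geq k.
$$
For $S \subseteq L$, let $A_S$, $B_S$, and $C_S$ be obtained from $A$, $B$, and $C$ by deleting the leaves in $S$, and then attaching a tail of length $m_1 + |S \cap L_1|$ at the root of $A$ and a tail of length $m_2 + |S \cap L_2|$ at the root of $B$. Then
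$$
U[S] = J(A_S \vee C_S, B_S) \qquad \text{and} \qquad U'[S] = J(A_S, B_S \vee C_S),
$$
and both trees have $n$ vertices. By Lemmas \ref{lem:extract} and \ref{lem:slide},
\begin{equation}\label{eq:diff}
c(U) - c(U') = \sum_{S \subseteq L} (-1)^{|S|} \varphi\big(X_{A_S \vee C_S} X_{B_S}\big) - \sum_{S \subseteq L} (-1)^{|S|} \varphi\big(X_{A_S} X_{B_S \vee C_S}\big).
\end{equation}

Fix $S \cap L_C$. The trees $A_S$ and $A_S \vee C_S$ now depend only on $S \cap L_A$, and their numbers of vertices do not depend on it. Likewise $B_S$ and $B_S \vee C_S$ depend only on $S \cap L_B$, and their numbers of vertices do not depend on it. Each of these four trees has a tail of length at least $k$, so as an unrooted tree it has the form $P^+$.

Consequently the part of either sum in \eqref{eq:diff} with the given value of $S \cap L_C$ equals $\pm\varphi(\delta_1\delta_2)$, where $\delta_1$ is an alternating sum over the subsets of $L_A$ and $\delta_2$ is an alternating sum over the subsets of $L_B$. The coefficients of each sum to zero because $L_A$ and $L_B$ are nonempty. Lemma \ref{lem:product} shows that every such part vanishes, which proves the claim.

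By Lemma \ref{lem:connect}, there are numbers $c_j$ such that $c(U) = c_j$ for every tree $U$ with $k$ edges and $j$ leaves. The statistic $F - \sum_j c_j s_{k,j}$ has order at most $k-1$, and it is $n$-linear by Theorem \ref{thm:mmw}. Its coefficients on trees with fewer than $k$ edges are those of $F$, so the inductive hypothesis completes the proof.
\end{proof}

Specializing to a single subtree count answers the question of Martin, Morin, and Wagner.

\begin{cor}\label{cor:single}
Let $U$ be a tree with $k \geq 1$ edges. If $U$ is a path, a star, or the fork, then $N_U$ is $n$-linear for every $n$. Otherwise $N_U$ is not $n$-linear for any $n \geq 3k+1$.
\end{cor}

\begin{proof}
Let $U$ have $j$ leaves. By Theorems \ref{thm:mmw} and \ref{thm:main}, it suffices to decide when $U$ is the only tree with $k$ edges and $j$ leaves.

This holds if $j = 2$ or $j = k$, when $U$ is a path or a star. If $3 \leq j \leq k-2$, then the spiders with $j$ legs of lengths $(k-j+1,1,\dots,1)$ and $(k-j,2,1,\dots,1)$ are not isomorphic, so it fails. If $j = k-1 \geq 3$, then the tree has two non-leaf vertices, and each is adjacent to at least one leaf. There are $\lfloor j/2 \rfloor$ such trees, and this number is $1$ only for $j = 3$, which gives the fork.
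\end{proof}

\begin{remark}\label{rem:nonlinear}
Corollary \ref{cor:single} does not say that the other counts fail to be determined by $X_T$. Liu and Tang \cite{liutang} proved that $X_T$ determines the number of edges of $T$ whose ends have any prescribed pair of degrees. In particular it determines $N_U$ when $U$ is the six-vertex tree with two adjacent vertices of degree three, since in that case
$$
N_U(T) = \sum_{uv \in E(T)} \binom{\deg u - 1}{2} \binom{\deg v - 1}{2}.
$$
Corollary \ref{cor:single} shows that their result cannot be achieved by linear formulas for any $n \geq 16$.
\end{remark}

\section{Polynomial Formulas for Subtree Counts}

In view of Remark \ref{rem:nonlinear}, one may try to recover the remaining subtree counts by nonlinear formulas. Say that $N_U$ has an \emph{$n$-vertex formula of degree $d$} if it agrees on all $n$-vertex trees with a polynomial of degree at most $d$ in the coefficients of $X_T$. Let $\pi(k)$ denote the number of partitions of $k$.

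\begin{theorem}\label{thm:poly}
Let $k \geq 2$ and $n \geq 3k+1$. The number of trees $U$ with $k$ edges for which $N_U$ has an $n$-vertex formula of degree $d$ is at most $\big((k+1)^3 \pi(k) + 1\big)^d$.
\end{theorem}

\begin{proof}
For each tree $U$ with $k$ edges, form the trees $U[S]$ of Lemma \ref{lem:extract}, taking $v_1 = v_2 = v$ to be any non-leaf vertex, $m_1 = k$, and $m_2 = n-2k-1$. Let $\mathcal{T}$ be the set of all the $n$-vertex trees obtained in this way. By Lemma \ref{lem:extract}, the functions $N_U$ with $|E(U)| = k$ are linearly independent on $\mathcal{T}$.

Apply \eqref{eq:delcon} to every edge of $U[S]$ outside the two tails. This writes $X_{U[S]}$ as a signed sum of terms $p_{\lm} X_{(H,w)}$. Here $H$ is the path formed by the two tails, every vertex of $H$ other than $v$ has weight $1$, and $\lm$ lists the weights of the isolated vertices. The total weight is $n$, so such a term is determined by $|S \cap L_1|$, $|S \cap L_2|$, and $\lm$. Each of the first two numbers is at most $k$, and $\lm$ is a partition of a number at most $k$.

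Thus the functions $X_T$ with $T \in \mathcal{T}$ lie in a space of dimension $D \leq (k+1)^3\pi(k)$. The polynomial functions of degree at most $d$ on that space form a vector space of dimension at most $(D+1)^d$, and this bounds the number of linearly independent functions on $\mathcal{T}$ that have a formula of degree $d$.
\end{proof}

We have $\pi(k) = e^{O(\sqrt{k})}$, while the number of trees with $k$ edges grows exponentially in $k$ \cite{otter}. Hence there is a constant $\gamma > 0$ with the following property. As $k \rightarrow \infty$, uniformly in $n \geq 3k+1$, the proportion of $k$-edge trees $U$ for which $N_U$ has an $n$-vertex formula of degree at most $\gamma\sqrt{k}$ tends to zero.

\section{The $h$-Basis Expansion of $\Psi_n$}

We now turn to the two conjectures. Fix $\mu \vdash n$ of length $l$ and an integer $a \geq 1$. We write $\mu_I = \sum_{i \in I} \mu_i$ for $I \subseteq \{1,\dots,l\}$, and we use the notation
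$$
f(m) = \binom{m-1}{a}, \qquad t^{\overline{r}} = t(t+1)\cdots(t+r-1).
$$
The first step is a formula for $\xi$ that has integer terms but is not yet free of signs.

\begin{lemma}\label{lem:xi}
For every $b \geq 0$, the number $(-1)^{\epsilon(\mu)} r_{\mu}\, \xi(\mu,a,b)$ is the coefficient of $t^{n-1-a-b}$ in
\begin{equation}\label{eq:G}
G(t) = \sum_{\emptyset \neq I \subseteq \{1,\dots,l\}} (|I|-1)!\, f(\mu_I)\, (t-1)^{\overline{l-|I|}}.
\end{equation}
\end{lemma}

\begin{proof}
Put $t = 1/y$ and $s = 1-t$. The first binomial coefficient in \eqref{eq:psi} equals $\binom{l(\lm)-1}{n-1-a-b}$. If $\sum_i f(\lm_i) \neq 0$ then $a \leq \lm_1 - 1 \leq n - l(\lm)$, so as $b$ runs over the nonnegative integers, $n-1-a-b$ takes every value from $0$ to $l(\lm)-1$. By the binomial theorem, the coefficient of $x^a$ in $\Psi_n$ is therefore
\begin{equation}\label{eq:Theta}
(-1)^{n-1} y^{n-1-a}\, \Theta_n, \qquad \text{where} \quad \Theta_n = \sum_{\lm \vdash n} s^{l(\lm)-1} \Big(\sum_i f(\lm_i)\Big) \frac{p_{\lm}}{z_{\lm}}.
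\end{equation}
Let $H = 1 + h_1 + h_2 + \cdots$. Differentiating the identity
$$
\sum_{\lm} \Big(\prod_i \big(s + \eta f(\lm_i)\big)\Big) \frac{p_{\lm}}{z_{\lm}} = \exp\Big(\sum_{m \geq 1} \big(s + \eta f(m)\big) \frac{p_m}{m}\Big)
$$
at $\eta = 0$ and using \eqref{eq:exp}, we find that $\Theta_n$ is the degree-$n$ part of $H^s M$, where $M = \sum_m f(m)p_m/m$. Note that $M$ is obtained from $\log H$ by multiplying its degree-$m$ part by $f(m)$ for each $m$.

Regard the $h_i$ as independent variables. For $I \subseteq \{1,\dots,l\}$, let $\partial_I$ be the operator that applies $\prod_{i \in I} \partial/\partial h_{\mu_i}$ and then sets every $h_i$ to zero. For the full set $I = \{1,\dots,l\}$, this operator extracts $r_{\mu}$ times the coefficient of $h_{\mu}$. We have $\partial_{\emptyset} M = 0$, and
\begin{align*}
\partial_I H^s &= s(s-1)\cdots(s-|I|+1) = (-1)^{|I|} (t-1)^{\overline{|I|}}, \\
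\partial_I M &= (-1)^{|I|-1} (|I|-1)!\, f(\mu_I) \qquad (I \neq \emptyset),
\end{align*}
where the second formula holds because only the degree-$\mu_I$ part of $M$ contributes. By the product rule, $r_{\mu}$ times the coefficient of $h_{\mu}$ in $\Theta_n$ is $(-1)^{l-1}G(t)$. The lemma follows from \eqref{eq:Theta}, since $n - l \equiv \epsilon(\mu) \pmod 2$.
\end{proof}

To remove the remaining signs, we use the Young diagram of $\mu$. For a nonempty set $I = \{i_1 < i_2 < \cdots\}$ of row indices, let $D_I$ be the set of cells in these rows other than the first cell of row $i_1$. Thus $|D_I| = \mu_I - 1$. When $|I| \geq 2$, we define a subset $R_i \subseteq D_I$ for each $i \in I$ as follows:
\begin{itemize}
\item If $i \neq i_1$, then $R_i$ is row $i$.
\item $R_{i_1}$ is row $i_1$ with its first cell replaced by the first cell of row $i_2$.
\end{itemize}
These sets cover $D_I$, and $|R_i| = \mu_i$ for all $i \in I$.

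A \emph{marked permutation of type $(\mu,a)$} is a triple $(\sigma, I, Y)$ in which $\sigma$ is a permutation of $\{1,\dots,l\}$, the set $I$ consists of the elements of one cycle of $\sigma$, and $Y$ is an $a$-element subset of $D_I$. When $|I| \geq 2$ we also require that, for $i = \sigma^{-1}(\min I)$, the set $Y$ meets $R_i$ and meets $R_{i'}$ for some $i' \in I$ with $i' < i$.

\begin{theorem}\label{thm:marked}
For every $\mu \vdash n$, $a \geq 1$, and $b \geq 0$, the number $(-1)^{\epsilon(\mu)} r_{\mu}\, \xi(\mu,a,b)$ counts the marked permutations $(\sigma,I,Y)$ of type $(\mu,a)$ in which $\sigma$ has exactly $n-a-b$ cycles.
\end{theorem}

\begin{proof}
For $r \geq 1$ we have $(t-1)^{\overline{r}} = t^{\overline{r}} - r\, t^{\overline{r-1}}$. Substitute this into \eqref{eq:G}, and read the factor $r = l - |I|$ as the number of ways to add one index to $I$. This gives
$$
G(t) = \sum_{I \neq \emptyset} g(I)\, t^{\overline{l-|I|}},
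$$
where $g(I) = f(\mu_I)$ if $|I| = 1$, and
$$
g(I) = (j-2)! \Big( (j-1) f(\mu_I) - \sum_{i \in I} f(\mu_I - \mu_i) \Big) \qquad \text{if } |I| = j \geq 2.
$$
The polynomial $t^{\overline{l-|I|}}$ enumerates the permutations of the complement of $I$ by their number of cycles. By Lemma \ref{lem:xi}, it therefore suffices to show that $g(I)$ counts the choices of a cycle on $I$ and a set $Y$ that satisfy the definition of a marked permutation.

This is immediate when $|I| = 1$, so let $|I| = j \geq 2$. The number of $a$-element subsets of $D_I$ is $f(\mu_I)$, and the number of these that avoid $R_i$ is $f(\mu_I - \mu_i)$. If $Y$ meets exactly $\tau(Y)$ of the sets $R_i$, then it avoids $j - \tau(Y)$ of them. Hence
$$
g(I) = (j-2)! \sum_{Y} \big(\tau(Y) - 1\big),
$$
where $Y$ runs over the $a$-element subsets of $D_I$.

Since $a \geq 1$ and the $R_i$ cover $D_I$, we have $\tau(Y) \geq 1$. So $\tau(Y) - 1$ is the number of indices $i$ such that $Y$ meets $R_i$ and also meets some $R_{i'}$ with $i' < i$. No such $i$ equals $\min I$, and for each of them exactly $(j-2)!$ cycles on $I$ send $i$ to $\min I$. This is the required count.
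\end{proof}

For example, take $n = 3$ and $a = b = 1$, so that $\sigma$ must be a single cycle. The partitions $(3)$, $(2,1)$, and $(1,1,1)$ have $2$, $1$, and $1$ such marked permutations respectively. This agrees with the coefficient of $xy$ in $\Psi_3$, which is
$$
\tfrac{2}{3}p_3 + \tfrac{1}{2}p_{21} = 2h_3 - h_{21} + \tfrac{1}{6}h_{111}.
$$

\begin{cor}\label{cor:conj}
Conjectures 6 and 7 of \cite{mmw} hold. More precisely, for all $\mu \vdash n$ and all integers $a$ and $b$,
$$
(-1)^{\epsilon(\mu)} \xi(\mu,a,b) \geq 0 \qquad \text{and} \qquad r_{\mu}\, \xi(\mu,a,b) \in \mathbb{Z}.
$$
If $a \geq 1$, $b \geq 0$, and $m = n-a-b$, then $\xi(\mu,a,b) \neq 0$ if and only if $1 \leq m \leq l$ and $a < \mu_1 + \dots + \mu_{l-m+1}$.
\end{cor}

\begin{proof}
If $a < 1$ or $b < 0$, then $\xi(\mu,a,b) = 0$ by \eqref{eq:Psi}. Otherwise the two displayed statements follow from Theorem \ref{thm:marked}. They imply the conjectures because $r_{\mu}$ divides $z_{\mu}$.

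A marked permutation with $m$ cycles has $1 \leq m \leq l$, $|I| \leq l-m+1$, and $a \leq \mu_I - 1$, so the stated conditions are necessary. Conversely, if they hold, take $I = \{1,\dots,l-m+1\}$ and let $\sigma$ fix every other index. If $|I| = 1$, any $a$-element subset of $D_I$ serves as $Y$. If $|I| \geq 2$, choose the cycle on $I$ so that $\sigma(2) = 1$, and choose $Y$ to contain the first cell of row $2$, which lies in both $R_1$ and $R_2$.
\end{proof}

\section{Further Research}

We close with three questions suggested by these results.

The bound $n \geq 3k+1$ in Theorem \ref{thm:main} comes from the two tails in its proof, and we have not tried to optimize it. Some lower bound on $n$ is necessary. By \cite{tom}, when $n = k+1 \geq 8$ there is a third tree $U$, besides the path and the star, for which $N_U$ is $n$-linear. It would be interesting to know whether the conclusion of Corollary \ref{cor:single} already holds when $n - k$ exceeds an absolute constant.

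Theorem \ref{thm:poly} gives a lower bound on the degree of a formula for a typical subtree count, but it does not exclude formulas whose degree grows with $U$. Is there, for every tree $U$, a number $d$ such that $N_U$ has an $n$-vertex formula of degree $d$ for all $n$? A positive answer would imply that $X_T$ distinguishes trees. It would be useful to have a description like Theorem \ref{thm:main} even for quadratic formulas.

Finally, one may count subforests in place of subtrees. Up to sign, the coefficient of $p_{\lm}$ in $X_T$ counts the spanning subforests of $T$ with component sizes $\lm$ \cite{stanley}, and these have $n - l(\lm)$ edges. Suppose that a linear combination of counts of subforests with at most $k$ edges is $n$-linear, where $n$ is large compared with $k$. Must it be a combination of the coefficients of those $p_{\lm}$ with $n - l(\lm) \leq k$?

\end{document}
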